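# A short proof of the classification of random automorphisms of the random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darji, Elekes, Kalina, Kiss and Vidnyánszky determined which conjugacy classes in the automorphism group of the random graph are not Haar null. They showed that each such class contains a translate of a portion of every compact set. We give a short, self-contained proof of their full theorem. The main construction repeats a single extension step, applied alternately to a partial automorphism and to its inverse.

## 1. Introduction

Let $R$ be the random graph, with vertex set $V$. Give $G=\operatorname{Aut}(R)$ the topology of pointwise convergence. Write $[x,y]=1$ if $x$ and $y$ are adjacent, and $[x,y]=0$ otherwise. A *type* over a finite set $F\subseteq V$ is a map $\tau:F\to\{0,1\}$. A vertex $y$ *realizes* $\tau$ if $[y,a]=\tau(a)$ for all $a\in F$. The defining property of $R$ is that every type has infinitely many realizations.

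A *translate* of $S\subseteq G$ is a set $aSb$ with $a,b\in G$. Following Christensen [1], $S$ is *Haar null* if it lies in a Borel set whose translates are all null for some one Borel probability measure on $G$. A *portion* of a compact set is a nonempty relatively open subset.

Let $O_f(F)$ be the union of the $f$-orbits that meet $F$. Let $P$ be the set of $f\in G$ such that:

- **(P1)** every type over every finite $F$ is realized by a vertex outside $O_f(F)$;
- **(P2)** $f$ has only finitely many finite orbits.

The set $P$ is Borel, and it is invariant under conjugation and inversion.

**Theorem** (Darji, Elekes, Kalina, Kiss, Vidnyánszky [3]).

**(a)** *$G\setminus P$ is Haar null.*

**(b)** *The conjugacy class of any $f\in P$ contains a translate of a portion of every nonempty compact subset of $G$. If moreover $f$ has no finite orbits, its class contains a translate of every compact subset of $G$.*

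**(c)** *A conjugacy class is non-Haar null if and only if it is contained in $P$.*

### Previous work

Dougherty and Mycielski [4] proved the analogous theorem for $S_\infty$. The only proof for $G$ that I know is the one in [3]; I refer to its arXiv version. It obtains (a) from a general theorem on closed permutation groups in the companion paper [2].

For (b), it builds the translating element and all the conjugating maps simultaneously. The inductive hypothesis has ten clauses, including the absence of "bad" and "ugly" configurations, and it is verified in each of four extension lemmas. This proves a special case. The general case is then reduced to it by switching edges and non-edges in parts of the graph.

### What is new

The contribution is a simpler proof.

1. We extend the translating map at all loose ends at once. This leaves one compatibility condition between the conjugating maps, condition (S) in Section 5. Each step produces the condition needed for a step in the opposite direction, so no analysis of forbidden configurations is required.
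2. The forward and backward steps are the same lemma.
3. All $f\in P$ are treated directly, without edge switching.
4. Part (a) follows from a random back-and-forth construction with one choice per step, together with a count of connected components.

Several ideas come from the earlier work. Random back-and-forth measures are used in [4, 2]. The plan of building all conjugating maps together, sending different partial orbits into different orbits, is from [3]. Lemma 1 is a one-sided form of the Splitting Lemma of [3], with a shorter proof. Lemma 2 and its argument are also in [3]. No result of these papers is assumed below.

**Notation.** We write $hx$ for $h(x)$, and $KF=\{hx:h\in K,\ x\in F\}$. This set is finite when $K\subseteq G$ is compact and $F$ is finite. A *partial automorphism* is an isomorphism between finite induced subgraphs of $R$. Compositions of partial maps have their natural domains. Fix an enumeration $v_1,v_2,\dots$ of $V$.

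## 2. Proof of (a)

Build a random $g\in G$ by adding one pair $x\mapsto y$ at each step $n=1,2,\dots$, starting from the empty map.

- If $n$ is odd, let $x$ be the first vertex not yet in the domain. Choose $y$ uniformly among the first $2^n$ vertices for which the extended map is a partial automorphism.
- If $n$ is even, let $y$ be the first vertex not yet in the range, and choose $x$ in the same way.

Let $\mu$ be the law of $g$.

Fix $h\in G$ and an infinite set $W\subseteq V$. We claim that *almost surely $hg$ has finitely many finite orbits, and $W$ meets infinitely many orbits of $hg$.*

At step $n$ draw an edge joining $x$ to $hy$. Let $\Gamma_n$ be the multigraph on $V$ formed by the first $n$ edges. The components of $\bigcup_n\Gamma_n$ are the orbits of $hg$. Given the past, one endpoint of the $n$th edge is determined, and the other is uniform on a set of size $2^n$.

Let $W_n$ consist of the first $2n$ vertices of $W$. Call step $n$ *exceptional* if its random endpoint lies in $W_n$, lies on an earlier edge, or equals the determined endpoint. This has probability at most $4n2^{-n}$. By the Borel–Cantelli lemma, almost surely only finitely many steps are exceptional.

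A step that completes a finite orbit is exceptional, which proves the first assertion. For the second, take any $n$ beyond the last exceptional step. Since $\Gamma_n$ has $n$ edges, the $2n$ vertices of $W_n$ meet at least $n$ of its components. Each later edge attaches a previously isolated vertex outside $W_n$, so no two of these components ever merge. Thus $W$ meets at least $n$ orbits, and the claim follows.

Apply the claim to the set of realizations of each of the countably many types. Since $O_{hg}(F)$ consists of finitely many orbits when $F$ is finite, we get $hg\in P$ almost surely. Taking $h=(ab)^{-1}$ and using conjugation invariance gives
$$\mu\big(a(G\setminus P)b\big)=\mu\big(ab(G\setminus P)\big)=0\qquad(a,b\in G).\qquad\square$$

## 3. Two ways to choose a vertex

Let $K\subseteq G$ be nonempty and compact. Call a vertex $y$ *fresh* over a finite set $F$ if

- $Ky\cap KF=\emptyset$ (in particular, $y\notin F$), and
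- any $h,k\in K$ with $hy=ky$ agree on $F$.

**Lemma 1.** *Every type over $F$ is realized by a vertex that is fresh over $F$.*

*Proof.* The set $L=K^{-1}K$ is compact and symmetric, and it contains the identity. For each $a\in F$ in turn, choose a vertex $u_a$ whose only neighbour in $La$ is $a$. A set $Lu$ meets a given finite set $S$ only if $u$ belongs to the finite set $LS$. So we can arrange that $F$ and the sets $Lu_a$ are pairwise disjoint.

Now choose $y\notin LF$ that realizes the given type and whose only neighbour in each $Lu_a$ is $u_a$. Then $Ky\cap KF=\emptyset$. Suppose that $\ell=k^{-1}h\in L$ fixes $y$. Then $\ell u_a$ is a neighbour of $y$, so $\ell u_a=u_a$. Hence $\ell a$ is a neighbour of $u_a$, so $\ell a=a$. $\square$

From now on fix $f\in P$, and let $N$ be the union of its finite orbits. By (P2), $N$ is finite.

**Lemma 2.** *There is a map $\varepsilon:V\to\{0,1\}$, with $\varepsilon(z)$ depending only on the type of $z$ over $N$, such that every type over a finite set $F\supseteq N$ has a realization $z\notin O_f(F)$ with $[z,fz]=\varepsilon(z)$.*

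*Proof.* Fix a type $\sigma$ over $N$, and suppose that neither value of $\varepsilon$ works for the types extending $\sigma$. Then for $i=0,1$ there is a type $\tau_i\supseteq\sigma$, over some $F_i$, with no realization $z\notin O_f(F_i)$ satisfying $[z,fz]=i$.

This property of $\tau_1$ is preserved if we move it by a power of $f$ that fixes $N$ pointwise. All orbits outside $N$ are infinite, so in this way we can arrange that $F_0\cap F_1=N$. Then $\tau_0\cup\tau_1$ is a type. By (P1) it has a realization $z\notin O_f(F_0\cup F_1)$, and $[z,fz]$ can be neither $0$ nor $1$. $\square$

## 4. Extending one partial conjugacy

Let $q\supseteq f|_N$ be a partial automorphism, and let $D\supseteq\operatorname{dom}q\cup\operatorname{ran}q$ be finite. The arrows $x\to qx$ divide $D$ into directed cycles and directed paths, which we call *chains*. A path may be a single vertex.

An *$f$-chart of $q$*, with domain $D$, is a partial automorphism $\phi:D\to V$ such that:

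- $\phi$ fixes $N$ pointwise;
- $\phi qx=f\phi x$ for all $x\in\operatorname{dom}q$;
- $\phi$ maps different chains into different $f$-orbits.

The *starts* of $\phi$ are the vertices of $D\setminus\operatorname{ran}q$. Its *ends* are the vertices of $D\setminus\operatorname{dom}q$.

The chains in $N$ are the finite orbits of $f$. Every other chain is mapped onto consecutive points of its own infinite orbit. Consequently,
$$u,u'\in D\ \text{ and }\ f\phi u=\phi u'\quad\Longrightarrow\quad u\in\operatorname{dom}q\ \text{ and }\ qu=u'.\tag{1}$$

**Lemma 3.** *Let $\phi$ be an $f$-chart of $q$ with domain $D$. Let $r\supseteq q$ be a partial automorphism with domain $X\supseteq D$, such that $rx\notin X$ for all $x\in X\setminus\operatorname{dom}q$. Suppose that*

**(i)** *$[rx,u]=[f\phi x,\phi u]$ for every end $x$ and every start $u$ of $\phi$;*

**(ii)** *$[rx,x]=\varepsilon(x)$ for every $x\in X\setminus D$.*

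*Then $\phi$ extends to an $f$-chart of $r$ with domain $X\cup rX$.*

*Proof.* Add the new arrows $x\to rx$ one at a time, first for the ends $x$ of the original chart and then for $x\in X\setminus D$. Write $\phi$ for the current chart and $E$ for its domain. When the turn of $x$ comes, we have $rx\notin E\cup\{x\}$.

*Prolonging a chain.* If $x$ is an end, send $rx$ to $f\phi x$. By (1), this value is not in $\phi E$. We must check that $[rx,u]=[f\phi x,\phi u]$ for all $u\in E$. The starts have not changed so far, and for them this is (i). Any other $u$ has the form $ru'$ with $u'\in E$ and $\phi u=f\phi u'$. Then both sides equal $[x,u']$.

*Adding a chain.* If $x\in X\setminus D$, then $x\notin E$. Consider the following demands on a vertex $z$:
$$[z,\phi u]=[x,u],\qquad [z,f^{-1}\phi u]=[rx,u]\qquad(u\in E).$$
They are consistent. Indeed, if $\phi u=f^{-1}\phi u'$, then $u'=ru$ by (1), so $[rx,u']=[x,u]$.

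By Lemma 2, some $z\notin O_f(\phi E)$ meets these demands and has $[z,fz]=\varepsilon(z)$. Since $\phi$ fixes $N$ pointwise, $z$ and $x$ have the same type over $N$. Hence $[z,fz]=\varepsilon(x)=[x,rx]$ by (ii). Send $x$ to $z$ and $rx$ to $fz$. This preserves adjacency and non-adjacency, and it puts the new chain in a new infinite orbit. $\square$

## 5. Translating a compact set

**Proposition 4.** *Let $K\subseteq G$ be a nonempty compact set whose elements all agree with $f$ on $N$. Then there is $g\in G$ such that $hg$ is conjugate to $f$ for every $h\in K$.*

A *stage* for $(K,f)$ consists of a partial automorphism $p\supseteq\mathrm{id}_N$ and, for each $h\in K$, an $f$-chart $\phi_h$ of $hp$, such that $h\mapsto\phi_h$ is locally constant. One stage *extends* another if each of its maps does. Write $D_h=\operatorname{dom}\phi_h$ and $D=\bigcup_hD_h$. By compactness, $D$ is finite.

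A stage is *separated* if, for all $h,k\in K$ and $w\in V$,
$$hw\text{ is a start of }\phi_h\ \text{ and }\ kw\in D\quad\Longrightarrow\quad hw=kw\ \text{ and }\ \phi_h=\phi_k.\tag{S}$$

The pair $(K^{-1},f^{-1})$ satisfies the same hypotheses as $(K,f)$, with the same $N$. Since $h^{-1}p^{-1}=h^{-1}(hp)^{-1}h$, the map $h^{-1}$ carries the chains of $hp$ to those of $h^{-1}p^{-1}$, reversing the arrows. It follows that
$$f^{-1}\phi_hh\quad\text{is an $f^{-1}$-chart of }h^{-1}p^{-1},\text{ with domain }h^{-1}D_h.$$
These charts and $p^{-1}$ form a stage for $(K^{-1},f^{-1})$, the *mirror* of the original stage. Mirroring preserves extension, and mirroring twice returns the original stage.

The idea of the next lemma is as follows. When the starts are separated, we can extend $p$ at all the ends without conflict between different $h$. If the new values are fresh, the new ends are separated. These ends become the starts of the mirror.

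**Lemma 5.** *Let $v\in V$. Every separated stage has an extension $(\bar p,(\bar\phi_h))$ whose mirror is separated, such that $v\in\operatorname{dom}\bar p$ and $v\in O_f(\operatorname{ran}\bar\phi_h)$ for all $h\in K$.*

*Proof.* Put $X=D\cup\{v\}$. By compactness, choose a finite $F\supseteq K^{-1}X$ such that $h|_F$ determines $\phi_h$. For every $h\in K$ we have
$$\operatorname{ran}p\subseteq h^{-1}D_h\subseteq h^{-1}X\subseteq F.\tag{2}$$
We shall choose finitely many *new vertices*, one after another. Each will be fresh over the union of $F$ and the earlier new vertices. By Lemma 1, we may prescribe its type over that set at will.

**Extending $p$.** For $x\in X\setminus\operatorname{dom}p$ and $w\in F\setminus\operatorname{ran}p$, put
$$t(x,w)=\begin{cases}[f\phi_hx,\ \phi_hhw]&\text{if }x,hw\in D_h\text{ for some }h\in K,\\ \varepsilon(x)&\text{otherwise.}\end{cases}$$
In the first case $hw$ is a start of $\phi_h$, so (S) shows that the value does not depend on the choice of $h$.

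For each $x\in X\setminus\operatorname{dom}p$ in turn, let $\bar px$ be a new vertex. Prescribe its type over $\operatorname{ran}p$ and the earlier new vertices so that the extension of $p$ remains a partial automorphism. On the rest of $F$, prescribe $[\bar px,w]=t(x,w)$. This defines $\bar p\supseteq p$ with domain $X$.

**Extending the charts.** Fix $h\in K$. We check that Lemma 3 applies to $\phi_h$ and $r=h\bar p$. New vertices lie outside $F$, so by (2) their images under $h$ lie outside $X$.

If $x$ is an end and $u$ is a start of $\phi_h$, then $h^{-1}u\in F\setminus\operatorname{ran}p$. Therefore
$$[rx,u]=[\bar px,h^{-1}u]=t(x,h^{-1}u)=[f\phi_hx,\phi_hu],$$
which is (i).

For (ii), let $x\in X\setminus D_h$ and put $w=h^{-1}x$. Then $w\in F\setminus\operatorname{ran}p$ by (2). Suppose that $x,kw\in D_k$ for some $k\in K$. Then $kw$ is a start of $\phi_k$ and $hw=x\in D$. So (S) gives $\phi_h=\phi_k$, which is impossible because $x\in D_k\setminus D_h$. Hence $[rx,x]=t(x,w)=\varepsilon(x)$.

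Apply Lemma 3 and pass to the mirror. We find that $f^{-1}\phi_hh$ extends to an $f^{-1}$-chart $\psi_h$ of $h^{-1}\bar p^{-1}$, with domain $h^{-1}X\cup\bar pX$. The restriction $h|_F$ determines $\phi_h$ and $h^{-1}|_X$, so it determines both $f^{-1}\phi_hh$ and $h^{-1}\bar p^{-1}$. We may therefore choose $\psi_h$ to depend only on $h|_F$.

**Reaching the orbit of $v$.** Consider in turn each of the finitely many restrictions $h|_F$ for which $v\notin O_f(\operatorname{ran}\psi_h)$. Choose a new vertex $y$ with $[y,u]=[v,\psi_hu]$ for all $u\in\operatorname{dom}\psi_h$. Add $y\mapsto v$ to $\psi_h$, as a one-vertex chain.

Now $\bar p^{-1}$ and the $\psi_h$ form a stage for $(K^{-1},f^{-1})$. Let $(\bar p,(\bar\phi_h))$ be its mirror. This extends the given stage and meets both requirements on $v$.

**Separation.** It remains to check (S) for the charts $\psi_h$. Their domains consist of vertices of $F$ and new vertices. The range of $h^{-1}\bar p^{-1}$ is $h^{-1}X$, which contains $\operatorname{ran}p$ by (2). So every start of $\psi_h$ is a new vertex.

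Suppose that $u=h^{-1}w$ is a start of $\psi_h$ and that $u'=k^{-1}w$ lies in one of these domains. Then $hu=ku'$. If $u\ne u'$, one of them was chosen fresh over a set containing the other, so $Ku\cap Ku'=\emptyset$, a contradiction. Thus $u=u'$ and $hu=ku$. Since $u$ is fresh over $F$, we get $h|_F=k|_F$, and hence $\psi_h=\psi_k$. $\square$

*Proof of Proposition 4.* Begin with $p=\phi_h=\mathrm{id}_N$. This stage has no starts, so it is separated.

In round $n$, apply Lemma 5 with $v=v_n$ and pass to the mirror. Then apply Lemma 5 for $(K^{-1},f^{-1})$, again with $v=v_n$, and mirror back. The result is a separated stage for $(K,f)$ that extends the previous one and satisfies
$$v_n\in\operatorname{dom}p\cap\operatorname{ran}p\cap O_f(\operatorname{ran}\phi_h)\qquad(h\in K).$$

Take unions over all rounds. We obtain $g\in G$ and embeddings $\Phi_h:R\to R$ with $\Phi_hhg=f\Phi_h$. By this equation, the range of $\Phi_h$ is a union of $f$-orbits. It also meets every $f$-orbit. Thus $\Phi_h\in G$ and $hg=\Phi_h^{-1}f\Phi_h$. $\square$

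## 6. Proof of (b) and (c)

Let $C$ be the conjugacy class of $f\in P$, and let $K\subseteq G$ be nonempty and compact. Sorting the elements of $K$ by their restrictions to $N$ partitions $K$ into finitely many compact portions $K_1,\dots,K_m$. If $N=\emptyset$, then $m=1$.

Pick $h_i\in K_i$. Every element of $fh_i^{-1}K_i$ agrees with $f$ on $N$, so Proposition 4 gives $g_i\in G$ with
$$fh_i^{-1}K_i\,g_i\subseteq C.$$
This proves (b).

Every Borel probability measure on the Polish group $G$ gives positive measure to some compact set $K$, and hence to one of its portions $K_i$. That portion lies in a translate of $C$, so $C$ is not Haar null. A conjugacy class not contained in $P$ is disjoint from $P$, and is Haar null by (a). This proves (c). $\square$

**Corollary** ([3]). *There are continuum many non-Haar null conjugacy classes, and the complement of their union is Haar null.*

*Proof.* By the Theorem, it suffices to find continuum many classes in $P$. Given $S\subseteq\{1,2,\dots\}$, define a graph on $\mathbb N\times\mathbb Z$ as follows. Join $(i,m)$ to $(i,n)$ if $|m-n|\in S$. For $i<j$, join $(i,m)$ to $(j,n)$ according to independent fair coins indexed by $(i,j,n-m)$.

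For all large $j$, the vertices $(j,0)$ realize a given type over $F$ independently, each with probability $2^{-|F|}$. So almost surely the graph is isomorphic to $R$, and the shift $f(i,m)=(i,m+1)$ lies in $P$. Its conjugacy class determines $S$, because $S=\{n\ge1:[x,f^nx]=1\}$ for every vertex $x$. $\square$
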